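# Tomography-free measure of quantum non-Markovianity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard measures of non-Markovianity record revivals of a quantity that obeys a data-processing inequality, and evaluating them takes process tomography. We prove that no choice of quantity makes them efficient. On $n$ qubits, any such quantity that can be measured coarsely with $k$ uses of the dynamics needs $\Omega(2^{n/2}/k)$ uses at a resolution of order $1/k$, and this resolution is optimal. We then relax the inequality. We find exactly how far a Markovian step can raise the largest eigenvalue of the Choi state when that eigenvalue is at least $1/4$, and show that no efficient experiment achieves a lower detection threshold. Revivals beyond the threshold define an average-case measure, which can be estimated at a cost independent of the dimension and with a rigorous bound on the time step.

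---

An open system governed by a Lindblad equation [1], even one with time-dependent coefficients, keeps no record of its past. Its dynamical maps are CP-divisible: for $t\le t'$ there is a channel $\Lambda$ with $\Phi(t')=\Lambda\Phi(t)$. Following Ref. [2], we call such dynamics Markovian. Real environments often return some of the information they have absorbed, and then no such $\Lambda$ exists.

This memory bears on fault-tolerance thresholds [3], so one would like to measure it on processors with many qubits. There, tomography is out of reach.

Most measures follow Breuer, Laine, and Piilo [4] in adding up the revivals of a quantity that no channel can increase [2,5,6]. Winick, Wallman, and Emerson (WWE) [7] used the trace distance averaged over random input pairs, which captures typical behavior and needs no optimization (see also [8]). Their measures still require tomography. They suggested removing it by finding an efficiently computable quantity that obeys data processing.

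Later work leaves this proposal undecided. Moment and witness criteria [9,10] avoid full reconstruction, but concern the Choi operator of the intermediate map, which need not be a physical state. The unitarity is easy to measure but is not monotone [11]. Carignan-Dugas, Alexander, and Emerson showed that it is monotone up to second order in the noise when all the channels involved have Choi purity above $1/2$ [12]. Exponential lower bounds are known for particular tasks [13,14]. The closest general obstruction is due to Kong [15]: a nonzero classical dependence measure obeying data processing has no *exactly unbiased* estimator from fewer than twice as many samples as the processed variable has values.

In this Letter, we settle the WWE proposal and give an efficient replacement. We first show that every quantity obeying data processing is exponentially hard to measure, even approximately and with adaptive quantum experiments. We then prove a sharp relaxed inequality for a quantity that is easy to measure, and use it to define our measure. Finally, we bound the error and cost of estimating it.

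Let $d=2^n$. A *monotone* is a real function of $n$-qubit channels such that
$$M(\Lambda\Phi)\le M(\Phi)\tag{1}$$
for all channels $\Lambda,\Phi$. It defines the measure $\mathcal N_M$, the total increase of $M(\Phi(t))$ over time. The WWE measure $\mathcal N_{\rm avg}$ comes from
$$D_{\rm avg}(\Phi)=\iint d\psi_1\,d\psi_2\;\tfrac12\|\Phi(\psi_1)-\Phi(\psi_2)\|_1 .$$
Any other distance obeying data processing also gives a monotone on averaging. Every channel lies between the identity and the completely depolarizing channel $\mathcal D$ in the order (1). We normalize a nonconstant monotone by $M({\rm id})=1$ and $M(\mathcal D)=0$.

A *query* is one use of an unknown channel. For a process, it is one run from time zero to a chosen time with a fresh environment. A *test* makes queries, with arbitrary ancillas and arbitrary operations between them, and then accepts or rejects. Let $Q_M(\epsilon)$ be the least number of queries of a test whose acceptance probability is within $\epsilon$ of $M(\Phi)$ for every $\Phi$. An estimator with error $\epsilon$ and confidence $2/3$ gives a test with error $2\epsilon$: take the median of $O(\log(1/\epsilon))$ runs, clip it to $[0,1]$, and accept with that probability.

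**Theorem 1.** *There is an absolute constant $c>0$ such that every normalized monotone, with $k=Q_M(1/8)$, satisfies*
$$Q_M(c/k)\ge c\sqrt d/k .\tag{2}$$

Thus no family of normalized monotones can be estimated with ${\rm poly}(n,1/\epsilon)$ queries, since both $k$ and the left side of (2) would be polynomial in $n$. The same holds for $\mathcal N_M$. Indeed, a process that moves linearly from ${\rm id}$ to $\mathcal D$, and then linearly from $\mathcal D$ to $\Phi$, has $\mathcal N_M=M(\Phi)$. Each query to it costs at most one query to $\Phi$.

The proof starts by identifying what an experiment can see. Write $|X\rangle=\sum_xX|x\rangle\otimes|x\rangle$, and let $\|\cdot\|_2$ and $\|\cdot\|$ be the Hilbert–Schmidt and operator norms. A channel with Kraus operators $K_i$ has Choi state $J(\Phi)=d^{-1}\sum_i|K_i\rangle\langle K_i|$. Its *spectrum* is the list of nonzero eigenvalues of $J(\Phi)$, which are $\|K_i\|_2^2/d$ when the $K_i$ are orthogonal. Let $\lambda(\Phi)$ and $\lambda_{\min}(\Phi)$ be the largest and smallest, and put
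$$B(\Phi)=\|\Phi(I)\|/\lambda_{\min}(\Phi)\ge1 .$$
To *randomize* channels $\Phi_i$ means to replace them by $\mathcal U_i\Phi_i\mathcal V$, where the unitaries $U_i,V$ are independent and Haar random, drawn once and kept hidden. Hiding a resource in this way is familiar from pseudoentanglement [16].

**Lemma 1.** *Suppose a test makes $q$ queries in total to randomized channels with $B(\Phi_i)\le B$, and let $\eta=q^2B/d\le1/10$. Its mean acceptance probability $\bar p$ satisfies $|\bar p-p_0|\le2\eta p_0$, where $p_0$ depends only on the test and the spectra. For a single channel with $r$ equal eigenvalues, $p_0\le e^{q^2/2r}p(\mathcal D)$, where $p(\mathcal D)$ is the acceptance probability on $\mathcal D$.*

In particular, two lists of channels with the same spectra, both obeying the bound $B$, have
$$|\bar p-\bar p'|\le10\,q^2B/d .\tag{3}$$
This also holds, trivially, when $\eta>1/10$.

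*Proof.* Fix the order $i_1,\dots,i_q$ of the queries. If the test chooses it from measurement outcomes, we sum over orders at the end. Amplitudes are linear in each Kraus operator used. Hence the probability of following this order and accepting is ${\rm tr}[\Gamma\bigotimes_jJ(\mathcal U_{i_j}\Phi_{i_j}\mathcal V)]$, for some $\Gamma\ge0$ fixed by the test [17].

Let $|\phi_i\rangle=\sum_\alpha|e_\alpha\rangle_{OR}|\alpha\rangle_E$, where the $e_\alpha$ are orthonormal eigenvectors spanning the support of $J(\Phi_i)$, $O$ is the output and $R$ is the reference. Put $|\zeta_i\rangle=(U_i\otimes V^T\otimes I)|\phi_i\rangle$. We obtain the randomized Choi state from $\zeta_i$ by weighting each $|\alpha\rangle$ with the square root of its eigenvalue and tracing out $E$. This positive map depends only on the spectrum. It therefore suffices to prove
$$(1-2\eta)\Sigma\;\le\;d^{2q}\,\mathbb E\bigotimes_j|\zeta_{i_j}\rangle\langle\zeta_{i_j}|\;\le\;(1+2\eta)\Sigma,\tag{4}$$
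and to define $p_0$ by substituting $d^{-2q}\Sigma$ for the expectation. Here $\Sigma\ge0$ is the sum of the permutations $P_\pi$ of the $q$ copies of $ORE$ that preserve the labels $i_j$.

Let $|\pi|$ be $q$ minus the number of cycles of $\pi$, and let $\theta=e^{\eta/2}-1\le0.52\eta$. We use
$$\sum_{\pi\ne e}\beta^{|\pi|}=\prod_{j<q}(1+j\beta)-1\le e^{q^2\beta/2}-1 .\tag{5}$$

First we replace the unitaries by Gaussian matrices, as in Ref. [18]. If $G$ has independent complex Gaussian entries of variance $1/d$, Wick's theorem gives $\mathbb E|G\rangle\langle G|^{\otimes q}=d^{-q}\sum_\pi P_\pi\otimes P_\pi$. By the Weingarten formula [19], $\mathbb E|U\rangle\langle U|^{\otimes q}$ is this operator times the commuting factor $(\sum_\pi d^{-|\pi|}P_\pi)^{-1}\otimes I$. By (5), the Haar average over $V^T$ in (4) lies between $(1+\theta)^{-1}$ and $(1-\theta)^{-1}$ times the Gaussian average. The same holds for all the $U_i$ together, since the squares of their multiplicities sum to at most $q^2$.

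Now condition on the matrix $G$ that replaced $V^T$. The $\zeta_i$ are independent Gaussian vectors with covariances $d^{-1}I_O\otimes G\rho_iG^\dagger$, where $\rho_i={\rm tr}_O|\phi_i\rangle\langle\phi_i|$. Two applications of Wick's theorem turn the middle of (4) into the product of commuting operators
$$\Sigma\Big(I_O\otimes\sum_{\pi\in S_q}P^R_\pi\otimes T_\pi\Big),\qquad T_\pi={\rm tr}_R\Big[(P^R_\pi)^{-1}\bigotimes_j\rho_{i_j}\Big].$$
We have ${\rm tr}_R\,\rho_i=I_E$, so $T_e=I$. Also
$$\|\rho_i\|=\big\|{\rm tr}_{RE}|\phi_i\rangle\langle\phi_i|\big\|\le\|\Phi_i(I)\|/(d\lambda_{\min}(\Phi_i))\le B/d .$$

Each cycle of length $\ell\ge2$ contributes a tensor factor ${\rm tr}_R(\varrho_1\cdots\varrho_\ell)$ to $T_\pi$. The $\varrho$'s are copies of the $\rho_i$ that share one $R$ and have separate $E$'s. Write their product as $\varrho_1^{1/2}Y\varrho_\ell^{1/2}$. Cauchy–Schwarz and ${\rm tr}_R\,\varrho=I$ bound the matrix elements of this factor between unit vectors by $\|Y\|\le(B/d)^{\ell-1}$. Thus $\|T_\pi\|\le(B/d)^{|\pi|}$, and by (5) the sum over $\pi$ is within $\theta$ of the identity. Since $(1+\theta)/(1-\theta)^2\le1+2\eta$ and $(1-\theta)/(1+\theta)^2\ge1-2\eta$, we obtain (4).

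For $r$ equal eigenvalues, $d^{-2q}\Sigma$ is mapped to $d^{-2q}\sum_\pi r^{-|\pi|}P_\pi\le e^{q^2/2r}J(\mathcal D)^{\otimes q}$. ∎

An efficiently measurable monotone, averaged over the hidden unitaries, can therefore depend only on the spectrum. But different channels with the same spectrum can be post-processed in different ways. We write $\mathbf a\to\mathbf a'$ if some $\Phi$ has spectrum $\mathbf a$ and some $\Lambda\Phi$ has spectrum $\mathbf a'$. We need three such moves.

*Halving* takes $2^m$ equal eigenvalues to $2^{\lceil m/2\rceil}$ equal eigenvalues. Let $\Phi$ completely depolarize $\lfloor m/2\rfloor$ qubits and, if $m$ is odd, completely dephase one more. Let $\Lambda$ reset these qubits. Then $\Phi$ is unital, $B(\Phi)=2^m$, and $B(\Lambda\Phi)\le2^{m+1}$.

*Mixing* is $(\alpha,\beta,\gamma)\to(\alpha',\alpha+\beta-\alpha',\gamma)$, for any $\alpha'$ between $\alpha$ and $\beta$, when $\gamma d$ is an even integer. Take a projector $\Pi$ of rank $\gamma d$ and a traceless Hermitian $Z$ with $Z^2=I-\Pi$. Give $\Phi$ the Kraus operators $\sqrt{\alpha/(1-\gamma)}\,(I-\Pi)$, $\sqrt{\beta/(1-\gamma)}\,Z$ and $\Pi$. Let $\Lambda$ apply the unitary $Z+\Pi$ with a suitable probability.

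*Pumping* is $(1-s-\mu,\mu,s)\to(1-s-\mu',\mu',s)$, for $0<\mu<s<1/2$ and $sd$ an integer. Write $I=\Pi_0+\Pi_1+\Pi_2$ with projectors of ranks $sd$, $sd$ and $(1-2s)d$. Choose $W$ with $W^\dagger W=\Pi_1$ and $WW^\dagger=\Pi_0$, and take the Kraus operators
$$\Phi:\ \ \Pi_2+\sqrt{1-\mu/s}\;\Pi_1,\quad\sqrt{\mu/s}\;W,\quad\Pi_0;\qquad\quad\Lambda:\ \ \Pi_1+\Pi_2,\quad W^\dagger .$$
Then $\Lambda\Phi$ has Kraus operators $\Pi_2+\sqrt{1-\mu/s}\,\Pi_1$, $\sqrt{\mu/s}\,\Pi_1$ and $W^\dagger$. The last is orthogonal to the first two, whose normalized Gram matrix has trace $1-s$ and determinant $(1-2s)\mu$. Its smaller eigenvalue $\mu'$ satisfies $0<\mu'\le\mu$ and
$$\mu'(1-s-\mu')=(1-2s)\mu,\qquad\text{that is,}\qquad\mu-\mu'=\frac{\mu'(s-\mu')}{1-2s}.\tag{6}$$

Chained together, these moves lead from a channel that looks completely depolarizing to one that looks unitary.

*Proof of Theorem 1.* Clearly $k\ge1$. If $d<2^{10}k^4$, then (2) follows from $Q_M(c/k)\ge k$ for $c\le1/32$. So assume $d\ge2^{10}k^4$.

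Start from $2^m$ equal eigenvalues, with $m\ge2$ and $k^2\le2^m\le4k^2$. Halve down to $(1/2,1/2)$, and mix to $(1/2,1/8,3/8)$. Then let $s$ run through $\frac38,\frac14,\frac3{16},\frac18,\dots$, in which successive ratios are $2/3$ or $3/4$. Each stage begins at $(1-s-\mu,\mu,s)$ with $s/8<\mu\le3s/4$ and has three steps.

1. Pump until $\mu\le s/8$. By (6), $\mu'\ge\frac{1-2s}{1-s}\mu\ge\frac25\mu>s/20$. Each pump therefore lowers $\mu$ by at least $s^2/80$, and $O(1/s)$ pumps suffice.
2. Mix the first two entries to make $\mu=s/8$.
3. Mix the last two entries to reach the next value $s^+$. The new $\mu=9s/8-s^+$ is $11s^+/16$ or $s^+/2$, so the next stage can begin.

Stop on reaching $s\le1/(14k)$. Every $s$ used is at least $1/(21k)$ and has denominator at most $63k$, so $d$ is large enough for all the integrality conditions.

The channels in stage $s$ have at most three Kraus operators and $\lambda_{\min}\ge s/20$, so $B\le60/s$. Summing geometric series, the chain has $N=O(k)$ moves $(\Phi_j,\Lambda_j)$, and the values of $B$ over all its channels sum to $O(k^2)$. Realize the final spectrum by a Pauli channel $\Phi_{N+1}$ on one qubit. It acts as the identity with probability at least $1-1/(7k)$.

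Let $p_1$ be the acceptance probability of a $k$-query test with error $1/8$, and $p_2$ that of a $q$-query test with error $\epsilon$. Bars denote averages under randomization. Lemma 1, with $\eta\le1/256$, gives
$$\bar p_1(\Phi_1)\le(1+2\eta)e^{1/2}/8<1/4 .\tag{7}$$
At the other end, all $k$ queries act as the same unitary with probability at least $6/7$, and $M=1$ on unitaries. Hence $\bar p_1(\Phi_{N+1})\ge\frac67\cdot\frac78=\frac34$. Since $|p_1-p_2|\le1/8+\epsilon$,
$$\bar p_2(\Phi_{N+1})-\bar p_2(\Phi_1)\ge1/4-2\epsilon .$$

On the other hand, (1) gives $\bar p_2(\Lambda_j\Phi_j)\le\bar p_2(\Phi_j)+2\epsilon$. The channels $\Lambda_j\Phi_j$ and $\Phi_{j+1}$ have the same spectrum, so (3) applies to them. Summing along the chain,
$$1/4\le C\,(k\epsilon+k^2q^2/d)$$
for an absolute constant $C$. Taking $\epsilon=c/k$ with $c$ small proves (2). ∎

For $D_{\rm avg}$ itself, even the coarse test is expensive. A unital channel of Kraus rank $r$ has $D_{\rm avg}\ge1-r/d$, as one sees by projecting onto the support of one output. This contradicts (7) unless $k=\Omega(d^{1/4})$.

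We now give up exact monotonicity and work with $\lambda(\Phi)$, the weight of the leading Kraus operator [12]. Like $D_{\rm avg}$, it describes typical inputs: it is the largest probability that a single Kraus branch can have on a Haar-random state. Unlike $D_{\rm avg}$, it is easy to measure. O'Donnell and Wright showed that $N$ copies of any state determine its largest eigenvalue with mean absolute error at most $5/\sqrt N$, in every dimension [20]. One query prepares one copy of $J(\Phi)$.

Pumping shows that a Markovian step can raise $\lambda$. The next theorem says by how much. Define
$$f(\lambda)=\begin{cases}\sqrt\lambda,&\lambda\le\frac14,\\[3pt]\dfrac{1+2\lambda+2\sqrt{2-6\lambda+8\lambda^2}}{7},&\lambda\ge\frac14 .\end{cases}$$
On $[\frac14,1]$ we have $f'(\frac14)=0$, $f(1)=f'(1)=1$, and $f''=2(2-6\lambda+8\lambda^2)^{-3/2}\in[\frac14,4]$. On this interval $f$ is therefore increasing and 1-Lipschitz, and with $\delta=1-\lambda$,
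$$\delta^2/8\le f(\lambda)-\lambda\le2\delta^2,\qquad f(\lambda)=\lambda+\delta^2/8+O(\delta^3).\tag{8}$$
Convexity on this interval also shows that $f(\lambda)\le\sqrt\lambda$ everywhere.

**Theorem 2.** *All channels $\Lambda,\Phi$ on $\mathbb C^d$ satisfy*
$$\lambda(\Lambda\Phi)\le f(\lambda(\Phi)).\tag{9}$$
*No smaller bound holds for all $d$ at any $\lambda\ge1/4$, or at any $\lambda=4^{-j}$.*

The core of the proof is a matrix inequality for two Kraus operators.

**Lemma 2.** *If $d\times d$ matrices satisfy $A_1^\dagger A_1+A_2^\dagger A_2=K_1^\dagger K_1+K_2^\dagger K_2=I$, and $0\le b<1$, then*
$$\big\|\sqrt{1+b}\,A_1K_1+(1-b)A_2K_2\big\|_2^2\le(1+b)\|K_1\|_2^2+(1-b)\|K_2\|_2^2 .$$

*Proof.* For $a,z\in[0,1]$, set $x=a/(2+b)\le1/2$ and $y=\max\{0,(2z-1-b)/(1-b)\}\le z$. Define the nonnegative functions
$$g(z)=z-by^2,\qquad\varphi(a)=bax,\qquad\chi(a)=a+ba(1-a),\qquad\kappa=g(z)+\varphi(a).$$
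We claim that
$$(1-a)g(z)+\chi(a)\le z+\tfrac{1+b}{1-b}\,a(1-z),\tag{10}$$
$$(1+b)az(1-z)/\kappa+(1-b)az\le\chi(a)-\varphi(a).\tag{11}$$
Here $\kappa>0$ if $z>0$, and the quotient is read as zero if $z=0$.

Since $2(1-z)/(1-b)\ge1-y\ge(1-y)^2$, the right side of (10) exceeds the left by at least
$$b\,[a(1-y)^2+(1-a)y^2-a(1-a)]=b(a-y)^2\ge0 .$$

For (11), write $\chi-\varphi-(1-b)az=a\omega$, where
$$\omega=1+b-b(3+b)x-(1-b)z\ge\tfrac2{2+b}-(1-b)z\ge0 .$$
It suffices to show $\kappa\omega\ge(1+b)z(1-z)$. The lower bound on $\omega$ gives $ax\omega\ge2x^2-(1-b)xz$, so
$$\kappa\omega-(1+b)z(1-z)=b\,[2z^2-(3+b)xz+ax\omega-y^2\omega]\ge b\,[2(z-x)^2-y^2\omega].$$
This settles the case $y=0$. If $y>0$, then $z=y+(1-y)(1+b)/2$. Hence $z-x\ge y(1-x)$ and
$$\omega\le\tfrac12(1+b)^2-b(3+b)x\le2(1-x)^2 .$$
The last step holds because, for fixed $x\le1/2$, the middle expression is convex in $b$, and equals $1/2$ at $b=0$ and $2-4x$ at $b=1$. This proves (11).

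Now let $|e_j\rangle$ and $|h_l\rangle$ be eigenbases of $A_2^\dagger A_2$ and $K_2^\dagger K_2$, with eigenvalues $a_j$ and $z_l$. Take polar decompositions $A_2=U|A_2|$ and $K_i=V_i|K_i|$ with $U,V_i$ unitary. The matrices $P_{jl}=|\langle e_j|V_1|h_l\rangle|^2$ and $P'_{jl}=|\langle e_j|V_2|h_l\rangle|^2$ are doubly stochastic. The numbers $Y_{jl}=\langle e_j|U^\dagger A_1V_1|h_l\rangle$ satisfy
$$\sum_j|Y_{jl}|^2=\sum_jP_{jl}(1-a_j),\qquad\sum_l|Y_{jl}|^2\le1 .$$
Moreover, $\|A_2K_2\|_2^2=\sum_{jl}P'_{jl}a_jz_l$ and
$$|{\rm tr}\,K_1^\dagger A_1^\dagger A_2K_2|\le\sum_{jl}|Y_{jl}|\sqrt{P'_{jl}\,a_jz_l(1-z_l)} .$$
Apply $2uv\le\kappa u^2+v^2/\kappa$ to each term, then (11), and then (10):
$$\begin{aligned}2\sqrt{1+b}\,|{\rm tr}\,K_1^\dagger A_1^\dagger A_2K_2|+(1-b)\|A_2K_2\|_2^2
&\le\sum_{jl}[g(z_l)+\varphi(a_j)]\,|Y_{jl}|^2+\sum_j[\chi(a_j)-\varphi(a_j)]\\
&\le\sum_{jl}P_{jl}\,[(1-a_j)g(z_l)+\chi(a_j)]\\
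&\le\|K_2\|_2^2+\tfrac{1+b}{1-b}\|A_2K_1\|_2^2 .\end{aligned}$$
Multiply by $1-b$, add $(1+b)\|A_1K_1\|_2^2$, and use $\|A_1K_1\|_2^2+\|A_2K_1\|_2^2=\|K_1\|_2^2$. ∎

*Proof of Theorem 2.* Write $\lambda=\lambda(\Phi)$ and $\lambda'=\lambda(\Lambda\Phi)$, and let $K_i,A_j$ be Kraus operators of $\Phi,\Lambda$. Let $|X\rangle$ be a leading eigenvector of $J(\Lambda\Phi)$ with $\|X\|_2^2=1/d$. Then $\lambda'=\sum_{ij}|{\rm tr}\,X^\dagger A_jK_i|^2$. Both Kraus families may be padded with zeros and mixed unitarily. By the singular value decomposition, we may thus assume that the matrix ${\rm tr}\,X^\dagger A_jK_i$ is diagonal, with entries $v_1\ge v_2\ge\dots\ge0$.

Since $|K_1\rangle\langle K_1|\le dJ(\Phi)$, we have $\|K_1\|_2^2\le d\lambda$, and so $v_1\le\sqrt\lambda$. The sum $\sum_jA_jK_j$ is the block row $(A_j)$ times the isometric block column $(K_j)$. Its squared Hilbert–Schmidt norm is therefore at most $\sum_j\|A_j\|_2^2=d$, which gives $\sum_jv_j\le1$. Hence
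$$\lambda'=\sum_jv_j^2\le v_1\le\sqrt\lambda .$$
This proves (9) when $\lambda\le1/4$, and (9) is immediate when $\lambda\ge1/4$ and $\lambda'\le1/2$. In the remaining case $v_1>1/2$, so $w=(\sum_{j\ge2}v_j^2)^{1/2}<v_1$. We may assume $w>0$, since otherwise $\lambda'\le\lambda$.

We next merge all the terms $j\ge2$ into one. Put $S=(I-A_1^\dagger A_1)^{1/2}$ and $L=(I-K_1^\dagger K_1)^{1/2}$. For $j\ge2$ write $A_j=\alpha_jS$ and $K_j=\beta_jL$, with $\sum\alpha_j^\dagger\alpha_j\le I$ and $\sum\beta_j^\dagger\beta_j\le I$. For any matrices $F,H$ with decreasing singular values $\sigma_i(F),\sigma_i(H)$,
$$\Big(\sum_j|{\rm tr}\,\alpha_jF\beta_jH|^2\Big)^{1/2}\le\sum_i\sigma_i(F)\,\sigma_i(H).\tag{12}$$
To see this, first let $F,H$ be partial isometries of ranks $r,r'$. Then
$$|{\rm tr}\,\alpha_jF\beta_jH|^2\le\|\alpha_jF\|_2^2\,\|F^\dagger F\beta_jH\|_2^2\le r\|\alpha_jF\|_2^2 .$$
The left side of (12) is thus at most $r$, and by symmetry at most $r'$. In general, write $F$ as a sum of rank-$r$ partial isometries with coefficients $\sigma_r(F)-\sigma_{r+1}(F)$, do the same for $H$, and use the triangle inequality.

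With $F=S$ and $H=LX^\dagger$, the left side of (12) is $w$. The right side equals ${\rm tr}(USVLX^\dagger)$ for suitable unitaries $U,V$. Applying Lemma 2 to $A_1,US$ and $K_1,VL$ gives
$$\big[\sqrt{1+b}\;v_1+(1-b)w\big]^2\le1-b+2b\lambda .$$
Choose $b$ so that $(1-b)/\sqrt{1+b}=w/v_1$. The left side is then $(2-b+b^2)\lambda'$, and so
$$\lambda'b^2-(\lambda'+2\lambda-1)b+2\lambda'-1\le0 .$$
The discriminant must be nonnegative:
$$(\lambda'+2\lambda-1)^2\ge4\lambda'(2\lambda'-1).\tag{13}$$
The largest solution of (13) is $\lambda'=f(\lambda)$, which proves (9).

Halving gives equality at $\lambda=4^{-j}$, and the case $\lambda=1$ is trivial. For $1/4<\lambda<1$, put $x=f(\lambda)$ and $y=\sqrt{x(2x-1)}$, so that $2x-1<y<x<1$. Equality in (13) reads $\lambda=(1-x)/2+y$. Pump with
$$s=(1-y)/2,\qquad\mu=1-s-\lambda=(x-y)/2,$$
which satisfy $0<\mu<\min\{s,\lambda\}$. Replace the Kraus operator $\Pi_0$ by two projectors of half its rank. This splits the eigenvalue $s$ into two eigenvalues below $1/4$, so $\lambda(\Phi)=\lambda$. Since $x(1-s-x)=(1-2s)\mu$, the larger Gram eigenvalue is $x$. Finally, approximate $s$ by dyadic rationals, keeping $\mu=1-s-\lambda$. ∎

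Theorem 2 yields an exact monotone that is determined by $\lambda$ up to second order in the noise:
$$\lambda_\star(\Phi)=\max_\Lambda\lambda(\Lambda\Phi),\qquad\lambda\le\lambda_\star\le f(\lambda).$$
It also controls the best entanglement fidelity $F_{\rm rec}$ achievable by a recovery channel, through $\lambda_\star^2\le F_{\rm rec}\le\lambda_\star$. The upper bound is immediate. For the lower bound, undo the polar unitary of the leading Kraus operator $Z$ of the optimal $\Lambda\Phi$, and use ${\rm tr}|Z|\ge{\rm tr}|Z|^2$.

The same monotone shows that the resolution in Theorem 1 is optimal up to a constant. A swap test on two Choi states passes with probability $p=(1+{\rm tr}J^2)/2$. Both $p$ and $\lambda_\star$ lie between $1-\delta$ and $\min\{1-\delta+2\delta^2,\,1-\delta/2\}$. Hence
$$|p^k-\lambda_\star^k|\le2k\delta^2(1-\delta/2)^{k-1}=O(1/k).$$
Normalizing $\lambda_\star^k$ changes it by at most $d^{-k}$. So $2k$ queries approximate a normalized monotone to within $O(1/k)$, for every $n$.

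We can now define our measure. Writing $\lambda(t)=\lambda(\Phi(t))$, let
$$\mathcal N_\star=\sup\sum_j\big[\lambda(t_j')-f(\lambda(t_j))\big],\tag{14}$$
where the supremum is over finite, possibly empty, families of non-overlapping intervals $[t_j,t_j']\subseteq[0,T]$. By Theorem 2, $\mathcal N_\star=0$ for every Markovian process, unital or not. It is a lower bound on the total revival of $\lambda_\star$, and it undercounts each revival by at most the sum of $f(\lambda)-\lambda$ at the two endpoints. A single term of size $\gamma>0$ with $\lambda(t_j)\ge1/4$ is certified with $O(\gamma^{-2})$ queries.

No efficient experiment can lower this threshold, whatever else it measures.

**Corollary.** *Fix $1/4<\lambda<1$ and $\epsilon>0$. For large $n$ there are two ensembles of pairs $(\Phi(t),\Phi(t'))$, all with $\lambda(t)=\lambda$ and $\lambda(t')\ge f(\lambda)-\epsilon$. Every pair in the first is CP-divisible, and no pair in the second is. Distinguishing the ensembles with constant advantage takes $\Omega(\sqrt d)$ queries.*

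*Proof.* Take the nearly extremal pair $(\Phi,\Lambda\Phi)$ of Theorem 2 on a fixed number of qubits, with $\lambda(\Lambda\Phi)>\lambda$, and extend it by the identity. Randomizing preserves divisibility, and gives the first ensemble.

Each spectrum has four entries, so it is also the spectrum of a Pauli channel on one qubit. Randomizing these two Pauli channels gives the second ensemble. Consider a Pauli channel that applies $P_i$ with probability $\lambda_i$. A recovery with Kraus operators $A_j$ has fidelity $\sum_i\lambda_iw_i$, where $w_i=\sum_j|{\rm tr}\,A_jP_i|^2/d^2$. Bessel's inequality gives $\sum_iw_i\le1$, so $F_{\rm rec}=\max_i\lambda_i$. Since $F_{\rm rec}$ is a monotone, invariant under unitaries at either end, its increase rules out divisibility.

In both ensembles $B$ is independent of $n$, and (3) completes the proof. ∎

To illustrate the measure, couple one of the $n$ qubits to an environment qubit in the state $|+\rangle$ through $gZ\otimes Z$, and leave the others idle. Then $\lambda(t)=\max\{\cos^2gt,\sin^2gt\}$. Each revival contributes $1-f(1/2)=3/7$ to $\mathcal N_\star$, for every $n$. It contributes at most $2/d$ to $\mathcal N_{\rm avg}$, because the channel is unital with Kraus rank at most two. The two measures thus rank memory effects differently. A phase error that spoils the joint state is not diluted by noiseless spectators in (14), although it contributes nothing once the spectators are completely depolarized.

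It remains to choose the time step. For their measures, WWE gave numerical evidence that the inverse interaction strength sets the scale [7]. For $\mathcal N_\star$ this can be proved.

**Theorem 3.** *Let the environment start in a fixed state, uncorrelated with the system. Let the Hamiltonian consist of arbitrary system and environment terms and an interaction of operator norm at most $1/\tau_c$. Put $\xi=h/\tau_c$, and suppose $\hat u(t)\in[0,1]$ is within $\xi$ of $\sqrt{\lambda(t)}$ at every multiple of $h$ in $[0,T]$. Let $\hat{\mathcal N}$ be the maximum of*
$$\sum_j\big[\hat u(t_j')^2-f(\hat u(t_j)^2)-4\xi\big]$$
*over families of non-overlapping grid intervals. Then*
$$0\le\mathcal N_\star-\hat{\mathcal N}\le6\,(T/\tau_c)\,\xi^{1/4}.$$
*Consequently, $\mathcal N_\star$ can be estimated to additive error $\epsilon$, with probability at least $2/3$, from ${\rm poly}(T/\tau_c,1/\epsilon)$ queries, with no further dependence on $n$.*

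*Proof.* Purify the environment, and start the system maximally entangled with a reference. Then $\vartheta=\arccos\sqrt\lambda$ is the Fubini–Study angle from the global pure state to the set of product states between the environment and the rest. Local evolution preserves this set. In the interaction picture, the state moves at angular speed at most $1/\tau_c$. Hence $|\vartheta(t')-\vartheta(t)|\le|t'-t|/\tau_c$.

The functions $u^2$ and $f(u^2)$ are 2-Lipschitz on $[0,1]$. Each term of $\hat{\mathcal N}$ is therefore at most the corresponding term of (14), so $\hat{\mathcal N}\le\mathcal N_\star$.

Conversely, take any family in (14), round its endpoints down to the grid, and discard the intervals whose estimated terms are negative. Rounding, estimation and the offset each cost at most $4\xi$. So an interval loses at most $12\xi$, and never more than the positive part of its own term.

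Short intervals have small terms. Let an interval have length $\ell\tau_c$, and put $\nu=\sin2\vartheta$ at its start. Equation (8) and the definition of $f$ give $f(\lambda)-\lambda\ge\lambda^2(1-\lambda)^2/8=\nu^4/128$. By Taylor's theorem, the term is at most
$$\ell^2+\ell\nu-\nu^4/128\le\ell^2+2.4\,\ell^{4/3}.$$
It is also at most $1$, and hence at most $4\ell^{4/3}$. The loss is thus at most
$$\min\{12\xi,4\ell^{4/3}\}\le(12\xi)^{1/4}(4\ell^{4/3})^{3/4}\le6\,\xi^{1/4}\ell ,$$
and the values of $\ell$ sum to at most $T/\tau_c$.

Finally, take $\xi=\min\{1,(\epsilon\tau_c/6T)^4\}$. By Ref. [20] and the median trick, $O(\xi^{-4}\log(2+T/h))$ queries per grid point determine all the $\lambda(t)$ to within $\xi^2$, and so all the $\sqrt{\lambda(t)}$ to within $\xi$. The maximum over grid intervals is computed by dynamic programming. ∎

In summary, exact data processing and efficient measurement are incompatible for many-qubit dynamics. Allowing the violation $f(\lambda)-\lambda$ gives a measure that needs no tomography, and for $\lambda\ge1/4$ no efficient experiment can allow less. The measure vanishes on some non-Markovian processes, as the Corollary shows any efficient certificate must. Our lower bounds concern black-box access to the maps $\Phi(t)$. They do not cover experiments that intervene during a run [21] or that assume local noise. The optimal threshold at general $\lambda<1/4$ and the optimal power of $d$ in Theorem 1 remain open.

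---

[1] G. Lindblad, Commun. Math. Phys. **48**, 119 (1976); V. Gorini, A. Kossakowski, and E. C. G. Sudarshan, J. Math. Phys. **17**, 821 (1976).

[2] Á. Rivas, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **105**, 050403 (2010).

[3] B. M. Terhal and G. Burkard, Phys. Rev. A **71**, 012336 (2005).

[4] H.-P. Breuer, E.-M. Laine, and J. Piilo, Phys. Rev. Lett. **103**, 210401 (2009).

[5] S. Luo, S. Fu, and H. Song, Phys. Rev. A **86**, 044101 (2012).

[6] B. Bylicka, D. Chruściński, and S. Maniscalco, Sci. Rep. **4**, 5720 (2014).

[7] A. Winick, J. J. Wallman, and J. Emerson, arXiv:1901.00267.

[8] R. Ibarrondo and D. Stilck França, arXiv:2508.08214.

[9] B. Mallick, S. Mukherjee, A. G. Maity, and A. S. Majumdar, arXiv:2303.03615.

[10] P. Roy, S. Mukherjee, and B. Mallick, arXiv:2609.36080.

[11] J. J. Wallman, C. Granade, R. Harper, and S. T. Flammia, New J. Phys. **17**, 113020 (2015).

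[12] A. Carignan-Dugas, M. Alexander, and J. Emerson, Quantum **3**, 173 (2019).

[13] H. Ghosh, A. Jackson, and A. Datta, arXiv:2611.20366.

[14] M. Arihara, S. Yoshida, N. Isogai, P. Taranto, and M. Murao, arXiv:2609.40001.

[15] Y. Kong, arXiv:2606.14225.

[16] S. Aaronson *et al.*, arXiv:2211.00747.

[17] G. Chiribella, G. M. D'Ariano, and P. Perinotti, Phys. Rev. A **80**, 022339 (2009).

[18] T. Schuster, J. Haferkamp, and H.-Y. Huang, arXiv:2407.07754.

[19] B. Collins and P. Śniady, Commun. Math. Phys. **264**, 773 (2006).

[20] R. O'Donnell and J. Wright, arXiv:1508.01907.

[21] F. A. Pollock, C. Rodríguez-Rosario, T. Frauenheim, M. Paternostro, and K. Modi, Phys. Rev. Lett. **120**, 040405 (2018).
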